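\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{knownthm}{Theorem}
\newtheorem*{restate}{Theorem 1.2}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Gluck Twists and Non-Periodic Deform-Spun Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a longstanding problem whether the Gluck twist of every 2-knot is diffeomorphic to $S^4$. We study this problem for Litherland's deform-spun knots, which are built from a classical knot and a diffeomorphism of its exterior. Our focus is on non-periodic diffeomorphisms, which braid connected summands or twist along essential tori. We show that the Gluck twist is standard for every deform-spin of an iterated torus knot, of a Whitehead double or an even cable of any nontrivial knot, and of any connected sum of such doubles and $(2,q)$-cables. We also treat arbitrary braidings of summands that can be untied by 4-moves. The main step shows that a companion of wrapping number two can be erased, together with its monodromy, without changing the Gluck twist. The problem for general deform-spun knots is not settled here.
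\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $S\subset S^4$ be a smoothly embedded 2-sphere. The \textit{Gluck twist} of $S$ is obtained by removing a tubular neighborhood $D^2\times S^2$ and regluing it by the map
\[
G:S^1\times S^2\to S^1\times S^2,\qquad G(\theta,x)=(\theta,R_\theta x),
\]
where $R_\theta$ is rotation through the angle $\theta$ about the polar axis. The result is a homotopy 4-sphere, and the question of whether it is always standard goes back to Gluck \cite{Glu62}. The recently announced exotic 4-spheres do not decide this question: granting the announced computations, they are not Gluck twists (see \cite[Corollary~1.1]{AP26}).

Gluck showed that the twist of a spun knot is standard. Gordon \cite{Gor76} proved the same for Zeeman's twist-spun knots, and Pao \cite{Pao78} extended this using circle actions. Results on satellites of 2-knots were obtained by Hughes, Kim, and Miller \cite{HKM20}. In 1979, Litherland \cite{Lit79} introduced a common generalization of spinning, twist-spinning, and Fox's roll-spinning. It assigns a \textit{deform-spun knot} $K_f\subset S^4$ to a knot $K\subset S^3$ and a \textit{deformation} $f$, that is, a diffeomorphism of the exterior of $K$ fixing the boundary. Rolling already makes the Gluck twist much harder to identify, and the main result in the literature is the following theorem of Naylor and Schwartz.

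\begin{knownthm}[\cite{NS22}]
If $K$ has unknotting number one, then the Gluck twist of every twist-roll spin of $K$ is diffeomorphic to $S^4$.
\end{knownthm}

Call a deformation \textit{periodic} if some positive power of it is a product of twists and rolls. Every deformation of a torus knot or a hyperbolic knot is periodic. Satellite knots have many more: one can twist along essential tori, and one can braid the summands of a composite knot around one another \cite{Hat99,Bud10}. The groups of such deformations can contain full braid groups.

The goal of this paper is to identify Gluck twists in this non-periodic setting. Recall that a \textit{4-move} inserts two full twists into two strands of a knot. We call a knot \textit{4-trivial} if it can be untied by 4-moves. Nakanishi conjectured that every knot is 4-trivial \cite[Problem~1.59]{Kir97}. This is known for arborescent knots, closed 3-braids, and knots with at most twelve crossings; see \cite{DP04,DJKS11}. We say that a hyperbolic knot has \textit{no cyclic symmetry} if the identity is the only orientation-preserving isometry of its complement that preserves the orientation of the knot.

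Our first result places no restriction on the deformation.

\begin{theorem}\label{thm: main}
Let $K$ be obtained by a finite, possibly empty, sequence of cablings from one of the following:
\begin{enumerate}
\item a torus knot;
\item a $(p,q)$-cable of a nontrivial knot, with winding number $p$ even;
\item a connected sum of one or more knots, each of which is either
\begin{enumerate}
\item a Whitehead double, with any twisting, or a $(2,q)$-cable of a nontrivial knot, or
\item a 4-trivial torus knot, or a 4-trivial hyperbolic knot with no cyclic symmetry.
\end{enumerate}
\end{enumerate}
Then, for every deformation $f$ of $K$, the Gluck twist of $K_f$ is diffeomorphic to $S^4$.
\end{theorem}

In particular, the theorem applies to all iterated torus knots. In cases (2) and (3a), both the companion and the behavior of $f$ on its exterior are arbitrary.

Our second result allows more summands, at the cost of restricting how each one is deformed.

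\begin{theorem}\label{thm: braid}
Let $K$ be a connected sum of 4-trivial prime knots, and let $f$ be a deformation that braids the summands in any way while twisting and rolling each of them. Then the Gluck twist of $K_f$ is diffeomorphic to $S^4$.
\end{theorem}

These results fall short of a solution for all deform-spun knots. The cases that remain are discussed in Section~\ref{sec: further}.

The proofs start from the observation that, in the Gluck twist, two meridians of $K$ bound disjoint disks of self-intersection $+1$ and $-1$. Opposite disks of this kind were used by Akbulut \cite{Akb99} and Tange \cite{Tan14} to identify Scharlemann's manifolds, and a single such disk underlies Gompf's work on Cappell--Shaneson spheres \cite{Gom10}. Here we use the pair to cap off a twice-punctured meridian disk of a companion solid torus. After this, all that remains of the companion and its monodromy is a 1-handle, which can be unknotted in dimension four.

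The paper is organized as follows. Section~\ref{sec: defs} fixes terminology and describes the Gluck twist as surgery on a circle. In Section~\ref{sec: disks}, we construct the two disks and prove invariance under twisting and under 4-moves. In Section~\ref{sec: erase}, we erase companions of wrapping number two. Section~\ref{sec: sums} treats connected sums and proves Theorem~\ref{thm: braid}, and Section~\ref{sec: cables} treats cables and proves Theorem~\ref{thm: main}. We close with some questions in Section~\ref{sec: further}.

\section{Deform-Spun Knots and Related Notions}\label{sec: defs}

All manifolds and maps are smooth. For a knot $K\subset S^3$, we write $E(K)$ for its exterior and $\partial E(K)=S^1_m\times S^1_l$, where the factors are the meridian and the longitude. We denote the unknot by $U$. We use Cerf's theorem \cite{Cer68} in the form that every diffeomorphism of $B^3$ fixing the boundary is isotopic to the identity rel boundary.

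\bigskip
\noindent{\bfseries Deformations.}
A \textbf{deformation} of $K$ is a diffeomorphism $f$ of $E(K)$ that is the identity near the boundary, considered up to isotopy rel boundary. We extend it over $S^3$ by the identity. The \textbf{twist} $\tau$ and the \textbf{roll} $\rho$ are the Dehn twists along a boundary-parallel torus in the meridional and longitudinal directions. A \textbf{twist-roll} is a deformation $\tau^a\rho^b$.

We need the following standard facts; see \cite{Hat99,Bud10}.
\begin{enumerate}
\item[(D1)] Every deformation of $U$ is trivial, and every deformation of a torus knot is a power of $\tau$.
\item[(D2)] Every deformation of a hyperbolic knot with no cyclic symmetry is a twist-roll.
\item[(D3)] If $K$ is a cable of a nontrivial knot $J$, then every deformation of $K$ has the form $\tau^a g$, where $g$ is supported in $E(J)\subset E(K)$.
\item[(D4)] Every deformation can be isotoped to preserve the JSJ decomposition of $E(K)$.
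\end{enumerate}
No roll of $K$ is needed in (D3), because the circle action on the cable space expresses it in terms of $\tau$ and twists along $\partial E(J)$.

\bigskip
\noindent{\bfseries Deform-Spun Knots.}
Remove from $(S^3,K)$ a small ball centered on $K$, leaving a pair $(B^3,k)$. The \textbf{deform-spun knot} $K_f$ is defined by
\[
(S^4,K_f)=\bigl((B^3,k)\times_f S^1\bigr)\cup\bigl((S^2,\partial k)\times D^2\bigr),
\]
where $\times_f$ denotes the mapping torus. We write $\Sigma(K,f)$ for its Gluck twist. We also set
\[
N(K,f)=E(K)\times_f S^1,\qquad \partial N(K,f)=S^1_m\times S^1_l\times S^1_s,
\]
where $S^1_s$ is the base circle.

\bigskip
\noindent{\bfseries Surgered Mapping Tori.}
Push a meridian of $K$ into the interior of a fiber of $N(K,f)$. The nearby parallel meridians determine a trivialization of its normal bundle, which we call the \textit{product framing}. Since $\pi_1(SO(3))=\Z/2$, there is exactly one other framing, which we call the \textit{twisted framing}.

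\begin{definition}[Surgered Mapping Torus]
The manifold $Y(K,f)$ is the result of surgery on this meridian in $N(K,f)$ with the twisted framing. Its boundary is $\partial E(K)\times S^1_s$.
\end{definition}

\begin{lemma}\label{lem: gluck}
There is a diffeomorphism $\Sigma(K,f)\cong Y(K,f)\cup(\partial E(K)\times D^2)$.
\end{lemma}

\begin{proof}
Identify $E(K)$ with the exterior of $k$ in $B^3$. Its boundary is the union of a meridional annulus $A\subset\partial B^3$ and a meridional annulus $A'=S^1_m\times I$ surrounding $k$. The exterior of $K_f$ is $N(K,f)\cup(A\times D^2)$. This is the complement, in
\[
M=N(K,f)\cup(\partial E(K)\times D^2),
\]
of the tubular neighborhood $A'\times D^2=S^1_m\times(I\times D^2)$ of a circle. The curves $S^1_m\times\{\mathrm{pt}\}$ on the boundary of this neighborhood are the normal circles of $K_f$. Hence surgery on the circle with the product framing gives $S^4$, and surgery with the twisted framing gives $\Sigma(K,f)$. Finally, translate the circle into a collar of $\partial N(K,f)$ through curves $S^1_m\times\{\mathrm{pt}\}$. This preserves the product framing.
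\end{proof}

\begin{definition}[Soluble Deformation]
We write $(K,f)\sim(K',f')$ if there is a diffeomorphism $Y(K,f)\to Y(K',f')$ whose restriction to the boundary is $\psi\times\id$, where $\psi:\partial E(K)\to\partial E(K')$ takes meridians to meridians. We call $(K,f)$ \textbf{soluble} if $(K,f)\sim(U,\id)$.
\end{definition}

The map $\psi\times\id$ extends over $\partial E(K)\times D^2$, and the Gluck twist of the unknotted sphere is $S^4$. Lemma~\ref{lem: gluck} therefore gives the following.

\begin{corollary}\label{cor: soluble}
If $(K,f)\sim(K',f')$, then $\Sigma(K,f)\cong\Sigma(K',f')$. In particular, if $(K,f)$ is soluble, then $\Sigma(K,f)\cong S^4$.
\end{corollary}

\section{Opposite Disks and Torus Twists}\label{sec: disks}

\subsection{The disks}
Self-intersections of disks bounded by meridians are measured using parallel meridians as pushoffs. Performing the surgery inside a collar, we may write
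\[
Y(K,f)=N(K,f)\cup P,
\]
where $P$ is the result of twisted surgery on $S^1_m\times\{\mathrm{pt}\}$ in $S^1_m\times\Omega$, with $\Omega=S^1_l\times S^1_s\times[0,1]$.

\begin{lemma}\label{lem: disks}
For any distinct points $z_+,z_-\in\partial\Omega$, the meridians $S^1_m\times\{z_\pm\}$ bound disjoint, properly embedded disks $D_\pm\subset P$ of self-intersection $\pm1$.
\end{lemma}

\begin{proof}
We have $P=\bigl(S^1_m\times(\Omega-\Int B^3)\bigr)\cup_G(D^2\times S^2)$. The rotations $R_\theta$ fix the two poles of $S^2$, so the disks $D^2\times\{\text{pole}\}$ are bounded by meridians. As $\theta$ goes once around the circle, $R_\theta$ turns the oriented tangent planes at the two poles once in opposite senses. Thus these disks have self-intersections $+1$ and $-1$. Extend them by annuli $S^1_m\times\gamma_\pm$, where $\gamma_\pm$ are disjoint arcs from the corresponding poles to $z_\pm$.
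\end{proof}

\begin{corollary}\label{cor: pants}
Let $Q$ be a pair of pants embedded in a fiber of $N(K,f)$, with two boundary components that are meridians on $\partial E(K)$ and otherwise lying in the interior. Then the third boundary component bounds the embedded disk $Q\cup D_+\cup D_-$ in $Y(K,f)$. This disk has self-intersection $0$ relative to the pushoff of its boundary into a nearby fiber.
\end{corollary}

\begin{proof}
Pushing $Q$ into a nearby fiber gives a disjoint copy, which moves each of the two meridians to a parallel meridian. The self-intersection is therefore $0+1-1=0$. The orientations of the meridians play no role.
\end{proof}

\subsection{Extending torus twists}
For a map $\chi:T^2\to S^1$, define a diffeomorphism of $S^1\times T^2$ by
\[
\phi_\chi(\theta,z)=(\theta+\chi(z),z).
\]
Part (1) of the next lemma is Gompf's fishtail lemma \cite[Lemma~2.2]{Gom10}. Part (2) is a form of the familiar relation between torus surgeries and Gluck twists (cf.\ \cite{Iwa88}). We include both proofs.

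\begin{lemma}\label{lem: extend}
Let $Z$ be a 4-manifold with a boundary component $S^1\times T^2$. Suppose that $\alpha=S^1\times\{z_0\}$ bounds a properly embedded disk $D\subset Z$ with self-intersection $n$ relative to the pushoffs $S^1\times\{z\}$.
\begin{enumerate}
\item If $n=\pm1$, then $\phi_\chi$ extends to a diffeomorphism of $Z$.
\item If $n=0$, then $\phi_\chi^2$ extends to a diffeomorphism of $Z$.
\end{enumerate}
In both cases, the extension is supported near $(S^1\times T^2)\cup D$.
\end{lemma}

\begin{proof}
It suffices to treat maps $\chi$ representing a basis of $H^1(T^2)$. We may thus write $T^2=S^1_u\times S^1_v$ and assume that $\chi$ depends only on $u$, has degree one, and vanishes near $z_0$. Let $R$ be the union of a collar of $S^1\times T^2$ and a neighborhood of $D$. Extend $\phi_\chi$ over $R$ as a product on the collar and as the identity near $D$. Let $\phi$ be the induced diffeomorphism of the other boundary component $\partial_+R$. It is enough to show that $\phi$, respectively $\phi^2$, is isotopic to the identity, since such an isotopy can be inserted in a collar of $\partial_+R$.

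Suppose that $n=\pm1$. Then $\partial_+R$ is a bundle over $S^1_v$ with fiber $S^1\times S^1_u$, and its monodromy is a Dehn twist along $\alpha$. Flowing once around the base gives an isotopy from the identity to the map that applies the monodromy to every fiber. All maps of the form $(\theta,u)\mapsto(\theta+\eta(u),u)$ commute with the monodromy. Varying $\eta$ therefore isotopes this fiberwise map to $\phi^{\pm1}$.

Suppose that $n=0$, and let $T_0$ be $T^2$ with an open disk about $z_0$ removed. Then $\partial_+R=\partial(D^2\times T_0)$, and $\phi$ rotates the $D^2$ factor through the angle $\chi$. Any homotopy of $\chi|_{T_0}$, not necessarily fixed on $\partial T_0$, gives an isotopy of $\phi$. We can homotope $\chi$ to be supported near a single properly embedded arc $\beta\subset T_0$. Then $\phi$ is the twist along the sphere $\partial(D^2\times\beta)$. Its square is isotopic to the identity because $\pi_1(SO(3))=\Z/2$.
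\end{proof}

\subsection{Twists and 4-moves}

\begin{proposition}\label{prop: twist}
For every deformation $f$ of $K$, we have $(K,\tau f)\sim(K,f)$.
\end{proposition}

\begin{proof}
The twist $\tau$ is isotopic to the identity by an isotopy that rotates $\partial E(K)$ once in the meridional direction. This gives a diffeomorphism $N(K,\tau f)\to N(K,f)$ that is the identity near one fiber. It thus induces a diffeomorphism $Y(K,\tau f)\to Y(K,f)$. On the boundary, it is a shear $\phi_\chi$ in the direction $S^1_m$. This shear extends over $Y(K,f)$ by Lemma~\ref{lem: disks} and Lemma~\ref{lem: extend}(1), so we can correct the boundary map to be the identity.
\end{proof}

\begin{proposition}\label{prop: 4move}
If $K$ is 4-trivial and $f$ is a twist-roll, then $(K,f)$ is soluble.
\end{proposition}

\begin{proof}
A 4-move from $K$ to $K'$ is realized by $(\pm\frac12)$-surgery on an unknot $c$ bounding a disk that meets $K$ twice. We may take $f$ to be supported in a collar of $\partial E(K)$ that misses $c$. Then $f$ also defines a twist-roll $f'$ of $K'$. Both $Y(K,f)$ and $Y(K',f')$ are obtained from
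\[
Z=Y(K,f)-\Int\bigl(\nu(c)\times S^1_s\bigr)
\]
by gluing in the product of a solid torus with $S^1_s$. The two filling slopes are $\mu_c$ and $\mu_c\pm2\lambda_c$.

By Corollary~\ref{cor: pants}, the longitude $\lambda_c$ bounds a disk of self-intersection $0$ in $Z$. Apply Lemma~\ref{lem: extend}(2), with $\alpha=\lambda_c$ and with $\chi$ equal to plus or minus the $\mu_c$-coordinate. We obtain a diffeomorphism of $Z$ that is the identity on $\partial Y(K,f)$ and carries one filling to the other. Hence $(K,f)\sim(K',f')$. After finitely many moves we reach a deformation of $U$, which is trivial by (D1).
\end{proof}

\section{Erasing a Companion}\label{sec: erase}

\subsection{Companions with monodromy}
Let $V=S^1\times D^2\subset\mathbb{C}^2$, and let $r:V\to V$ be either the identity or the map $(z,w)\mapsto(\bar z,\bar w)$. We need the second possibility because a deformation of a Whitehead double can reverse its companion.

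A \textbf{companion of type $r$} is a pair $(e,g)$ consisting of an embedding $e:V\to S^3$ and a diffeomorphism $g$ of $S^3$, both orientation-preserving, with $g\circ e=e\circ r$. Its \textbf{framing} is the linking number of $e(S^1\times\{0\})$ with $e(S^1\times\{1\})$. Set
\[
C(e,g)=\bigl(S^3-\Int e(V)\bigr)\times_gS^1.
\]
The embedding $e$ identifies the boundary of $C(e,g)$ with $\partial V\times_rS^1$. Let $\widehat C(e,g)$ be the result of attaching a 2-handle along a meridian $\{-1\}\times\partial D^2$ in one fiber, framed by its pushoff into a nearby fiber. The boundary of $\widehat C(e,g)$ is then identified with a 3-manifold depending only on $r$.

The following lemma rests on the principle that homotopic arcs in a 4-manifold are isotopic, as in Boyle's classification of 1-handles \cite{Boy88}. For a related argument in the setting of knot surgery, see \cite{Bay18}.

\begin{lemma}\label{lem: erase}
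Let $(e,g)$ and $(e',g')$ be companions of the same type whose framings have the same parity. Then there is a diffeomorphism $\widehat C(e,g)\to\widehat C(e',g')$ that is the identity on the boundary.
\end{lemma}

\begin{proof}
Write $S^1=\alpha\cup\beta$, where $\alpha$ and $\beta$ are arcs centered at $1$ and $-1$. Then $B=\alpha\times D^2$ is an $r$-invariant ball. Choose short intervals $I'\subset\Int I$ in the base circle, and let $I''$ be the interval complementary to $I'$. We proceed in three steps.

\medskip
\noindent\textbf{Step 1: The complement of a 1-handlebody.}
Inside $V\times_rS^1$, let
\[
H=(B\times_rS^1)\cup(\beta\times D^2\times I').
\]
The rest of $V\times_rS^1$ is $\beta\times D^2\times I''$. This is a 2-handle attached to $C(e,g)$ along a meridian, with exactly the framing specified above. Hence
\[
\widehat C(e,g)=(S^3\times_gS^1)-\Int e(H),
\]
and its boundary is identified with $\partial H$ by $e$. The same holds for $(e',g')$. It therefore suffices to find a diffeomorphism $S^3\times_gS^1\to S^3\times_{g'}S^1$ carrying the first embedding of $H$ to the second.

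\medskip
\noindent\textbf{Step 2: Matching the monodromies.}
By the disk theorem, after transporting $(e',g')$ by a diffeomorphism of $S^3$, we may assume that $e=e'$ on a neighborhood of $B$ in $V$. Then $g=g'$ on the ball $e(B)$. By Cerf's theorem, $g$ and $g'$ are isotopic rel $e(B)$. Such an isotopy identifies the two mapping tori by a diffeomorphism that is the identity on the mapping torus of $e(B)$ and on $S^3\times I$.

The two embeddings of $H$ now differ only on $\beta\times D^2\times I'$. There they are two 1-handles, with the same attaching map, in the 4-ball
\[
W=\bigl(S^3-\Int e(B)\bigr)\times I.
\]

\medskip
\noindent\textbf{Step 3: Matching the 1-handles.}
The cores of these 1-handles are arcs in the 3-ball $S^3-\Int e(B)$ that agree near their endpoints. They are related by isotopies and crossing changes. Each crossing change is realized by an isotopy in $W$, which lifts one strand in the $I$ direction while the other passes. Carrying the normal framing along, this changes the framing of the resulting knot by $\pm2$.

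Once the cores agree, the parity hypothesis shows that their normal framings differ by an even number of full twists. Since $\pi_1(SO(3))=\Z/2$, the framings in $W$ are homotopic rel endpoints. By uniqueness of tubular neighborhoods and isotopy extension, an isotopy of $W$ rel boundary carries one parametrized 1-handle to the other. This gives the required diffeomorphism.
\end{proof}

\subsection{Satellites of wrapping number two}

\begin{proposition}\label{prop: erase}
Let $K\subset\Int e(V)$ meet a meridian disk of $e(V)$ transversely in two points. Let $f$ be a deformation of $K$ that preserves $e(V)$. Let $e':V\to S^3$ be an unknotted embedding whose framing has the same parity as that of $e$, and put $K'=e'e^{-1}(K)$. Then $(K,f)\sim(K',f')$ for some deformation $f'$ of $K'$.
\end{proposition}

\begin{proof}
The map $f$ preserves the orientation of $e(\partial V)$, and it preserves its meridian and Seifert longitude up to sign. Hence it acts on the homology of this torus by $\pm1$. After an isotopy, $f$ agrees with $ere^{-1}$ near the torus, for one of the two choices of $r$. Let $g$ equal $f$ outside $e(V)$ and $ere^{-1}$ inside. Then $(e,g)$ is a companion of type $r$.

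We may take $e'(z,w)$ to be the radial projection of $(z,z^jw)$ to $S^3\subset\mathbb{C}^2$, for a suitable integer $j$. Let $g'$ be the identity or complex conjugation, according to $r$. Then $(e',g')$ is also a companion of type $r$. Define $f'$ to be $g'$ outside $e'(V)$, and to be the conjugate of $f$ by $e'e^{-1}$ inside. We then have decompositions
\[
Y(K,f)=C(e,g)\cup Z,\qquad Y(K',f')=C(e',g')\cup Z,
\]
where the common piece $Z$ is the union of $P$ with the mapping torus of $f$ on $E(K)\cap e(V)$.

By Corollary~\ref{cor: pants}, the twice-punctured meridian disk of $e(V)$ caps off to a disk $D\subset Z$ of self-intersection $0$. Moving a neighborhood of $D$ to the other side of each decomposition gives
\[
Y(K,f)=\widehat C(e,g)\cup\bigl(Z-\nu(D)\bigr),\qquad
Y(K',f')=\widehat C(e',g')\cup\bigl(Z-\nu(D)\bigr).
\]
Now apply Lemma~\ref{lem: erase} to the first pieces, and use the identity on the second.
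\end{proof}

\begin{corollary}\label{cor: doubles}
Let $K$ be a Whitehead double, with any twisting, or a $(2,q)$-cable of a nontrivial knot. Then $(K,f)$ is soluble for every deformation $f$.
\end{corollary}

\begin{proof}
The JSJ piece containing $\partial E(K)$ is the Whitehead link exterior or a cable space, and its only other boundary component is the companion torus. By (D4), we may assume that $f$ preserves the companion solid torus. Proposition~\ref{prop: erase} then applies, and we are free to change the framing by any even integer.

For a double, this changes the twisting parameter by any even integer, so we can take $K'$ to be the unknot or a trefoil. For a cable, it changes $q$ by any multiple of four, so we can take $K'=T(2,\pm1)=U$. A trefoil is 4-trivial. Thus $(K',f')$ is soluble in every case, by (D1) and Proposition~\ref{prop: 4move}.
\end{proof}

\section{Braiding Connected Summands}\label{sec: sums}

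\subsection{Return maps}
Let $K=J_1\#\cdots\#J_n$, where $n\geq2$ and each $J_i$ is prime. Then
\[
E(K)=(S^1_m\times\Delta_n)\cup E(J_1)\cup\cdots\cup E(J_n),
\]
where $\Delta_n$ is a disk with $n$ holes. The circle $S^1_m$ is the meridian of $K$ and of each $J_i$.

By (D4), a deformation $f$ can be taken to preserve $S^1_m\times\Delta_n$ and to permute the pieces $E(J_i)$. Choose one index $i$ in each cycle of this permutation, and let $d_i$ be the length of that cycle. The map $g_i=f^{d_i}|_{E(J_i)}$ preserves the orientation and the oriented meridian, and hence also the oriented longitude. After an isotopy of $f$, it is therefore the identity near $\partial E(J_i)$. We call $g_i$ a \textbf{return map} of $f$. Different choices of this isotopy change it by a twist-roll. When $n=1$, we regard $f$ itself as the return map.

\begin{proposition}\label{prop: sum}
If $(J_i,g_i)$ is soluble for each return map $g_i$, then $(K,f)$ is soluble.
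\end{proposition}

\begin{proof}
The pieces belonging to the cycle of $i$ sweep out a copy of $N(J_i,g_i)$ in $N(K,f)$. A meridian of $K$ is isotopic to a meridian of $J_i$ within one fiber, through circles $S^1_m\times\{\mathrm{pt}\}$. This isotopy preserves the product framing. We may therefore perform the surgery defining $Y(K,f)$ inside $N(J_i,g_i)$, so that
\[
Y(K,f)=\bigl(N(K,f)-\Int N(J_i,g_i)\bigr)\cup Y(J_i,g_i).
\]
By hypothesis, we can replace $Y(J_i,g_i)$ with $Y(U,\id)$, attached by a map $\psi\times\id$ that preserves meridians, without changing this manifold rel boundary.

The new manifold is again a surgered mapping torus. Its fiber is obtained from $E(K)$ by replacing the $d_i$ pieces of the cycle with copies of $E(U)$. Its monodromy permutes these copies with trivial return map and agrees with $f$ elsewhere. Move the surgery circle back into $S^1_m\times\Delta_n$, and repeat the argument for each remaining cycle.

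At the end, every inner boundary component of $S^1_m\times\Delta_n$ has been filled by a solid torus in which $S^1_m$ is a longitude. The fiber is thus a circle bundle over a disk, that is, the exterior of an unknot with meridian $S^1_m$. The resulting deformation is trivial by (D1).
\end{proof}

The proof imposes no condition on the braid induced by $f$ on $\Delta_n$. In particular, that braid may be pseudo-Anosov.

\subsection{Theorem~\ref{thm: braid} in precise form}

\begin{restate}[Precise restatement]
Let $K$ be a connected sum of 4-trivial prime knots, and let $f$ be a deformation all of whose return maps are twist-rolls. Then $(K,f)$ is soluble, and $\Sigma(K,f)\cong S^4$.
\end{restate}

\begin{proof}
The return maps are soluble by Proposition~\ref{prop: 4move}. Apply Proposition~\ref{prop: sum} and Corollary~\ref{cor: soluble}.
\end{proof}

\section{Cables}\label{sec: cables}

For companions of larger wrapping number, we work directly with the closed manifold. The next proposition is a relative version of the circle action argument of Gluck \cite{Glu62} and Gordon \cite{Gor76}.

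\begin{proposition}\label{prop: satellite}
Let $K$ be a satellite of $J$ with winding number $w$. Let $g$ be a deformation of $J$, regarded as a deformation of $K$ by extending it by the identity. Then, for every $a\in\Z$,
\[
\Sigma(K,\tau^ag)\cong
\begin{cases}
\Sigma(J,g)&\text{if $w$ is odd},\\
S^4&\text{if $w$ is even}.
\end{cases}
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop: twist} and Corollary~\ref{cor: soluble}, we may assume that $a=0$. Let $V=\nu(J)$ be the solid torus containing $K$, and let $V^\circ$ be $V$ with the small ball of the spinning construction removed. Then
\[
S^4=N(J,g)\cup X,\qquad X=(V^\circ\times S^1_s)\cup(S^2\times D^2).
\]
The circle acts on $X$ by rotating $S^1_s$ and $D^2$, and $K_f$, with $f=g$, is an invariant sphere in $X$. In the notation of Lemma~\ref{lem: gluck}, its exterior in $X$ is
\[
X_K=\bigl((V\cap E(K))\times S^1_s\bigr)\cup(A\times D^2).
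\]

Choose $\chi_K:E(K)\to S^1$ restricting to the meridional coordinate on $\partial E(K)$. It defines an invariant function on $X_K$, so $\Phi(x)=\chi_K(x)\cdot x$ is a diffeomorphism of $X_K$. On the boundary of the tubular neighborhood of the sphere, $\Phi$ is the Gluck map $G$. On $\partial X=\partial V\times S^1_s$, it is
\[
\Phi_K(x,s)=(x,s+\chi_K(x)).
\]
Consequently, regluing the neighborhood of the sphere by $G^j$ gives the same manifold as regluing $X$ to $N(J,g)$ by $\Phi_K^{-j}$.

The same discussion applies to the core $J\subset V$, isotoped to pass through the small ball, and to the sphere $J_g\subset X$. The map $\chi_K$ has degree $w$ on the meridian of $V$ and degree $0$ on its Seifert longitude. Hence $\Phi_K$ is isotopic to $\Phi_J^w$. It follows that $\Sigma(K,g)$ is obtained from $S^4$ by regluing a neighborhood of $J_g$ by $G^w$. Since $G^2$ is isotopic to the identity, the result follows.
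\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Call a knot $K$ \textit{good} if $\Sigma(K,f)\cong S^4$ for every deformation $f$. By (D3) and Proposition~\ref{prop: satellite}, every cable of a nontrivial good knot is good. It therefore suffices to treat the three starting cases.

In case (1), every deformation is a power of $\tau$ by (D1). We apply Proposition~\ref{prop: satellite} with $J=U$ and $g=\id$; this is a case of Gordon's theorem. Case (2) follows from (D3) and the even case of Proposition~\ref{prop: satellite}.

In case (3), every deformation of every summand is soluble. For summands of type (a), this is Corollary~\ref{cor: doubles}. For summands of type (b), it follows from (D1), (D2), and Proposition~\ref{prop: 4move}. All of these summands are prime, so Proposition~\ref{prop: sum} shows that every deformation of their connected sum is soluble. Corollary~\ref{cor: soluble} completes the proof.
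\end{proof}

\section{Further Questions}\label{sec: further}

We conclude with the cases that our methods do not reach.

\begin{question}
Is $\Sigma(K,f)$ diffeomorphic to $S^4$ for every knot $K$ and every deformation $f$?
\end{question}

Lemma~\ref{lem: disks} provides only two disjoint disks. This is the reason for the 4-move hypothesis in Proposition~\ref{prop: 4move}, and for the restriction to wrapping number two in Proposition~\ref{prop: erase}. Proposition~\ref{prop: satellite} allows any wrapping number, but it identifies only the closed manifold $\Sigma(K,f)$. It does not establish solubility, so it cannot be applied inside a connected summand. The following cases therefore seem the natural ones to consider next.

\begin{question}
\leavevmode
\begin{enumerate}
\item Let $K$ be the $(3,1)$-cable of a trefoil. Is every deformation of $K$ soluble?
\item Let $K_1$ and $K_2$ be $(3,1)$-cables of nontrivial knots. Let $f$ be the deformation of $K_1\#K_2$ that rolls each companion once and braids the two summands by a full twist. Is $\Sigma(K_1\#K_2,f)$ diffeomorphic to $S^4$?
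\end{enumerate}
\end{question}

\end{document}
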